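\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\inv}{\mathrm{inv}}
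\newcommand{\cls}{\mathrm{cls}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\uc}{\mathrm{sc}}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\K}{\mathbf K_p}
\newcommand{\Kt}{\tilde{\mathbf K}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title{Admissible morphisms and Kottwitz triples at parahoric level: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At hyperspecial level, Langlands and Rapoport showed that admissible morphisms of Galois gerbs come from special points, and studied which stable conjugacy classes and Kottwitz triples come from admissible pairs. D.~U.~Lee extended their results to parahoric level. We give a short proof of his theorem, valid for every Shimura datum that is quasi-split at $p$ and for every parahoric subgroup. The main step is to divide an admissible morphism by a morphism into a maximal torus of its own automorphism group. The quotient is a Galois cocycle, which is trivial by the Hasse principle. One condition in Lee's statement has to be corrected, as we show by examples.
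\end{abstract}

\tableofcontents

\section{Introduction}

Let $(G,X)$ be a Shimura datum and $\K\subset G(\Qp)$ a parahoric subgroup. According to the conjecture of Langlands and Rapoport \cite{LR87}, \cite{Rap05}, a suitable integral model of the Shimura variety satisfies
\[\mathscr S_{\K}(G,X)(\overline{\mathbb F}_p)\ \cong\ \bigsqcup_{[\phi]}\ \varprojlim_{\mathbf K^p}\ I_\phi(\Q)\backslash X_p(\phi)\times X^p(\phi)/\mathbf K^p .\]
The indices $\phi$ are the \emph{admissible morphisms} from the quasi-motivic Galois gerb $\fQ$ to the neutral gerb $\fG_G$. They stand for isogeny classes. Over a finite field they are replaced by \emph{admissible pairs} $(\phi,\epsilon)$, and each pair has a \emph{Kottwitz triple}. To count points one has to know which morphisms are admissible, which triples occur, and how often.

The following theorem answers these questions. All terms are defined in Section \ref{sec:gerbs}, and $r$ denotes the residue degree of the reflex field at the chosen place above $p$.

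\begin{mainthm}\label{thm:main}
Assume that $G_{\Qp}$ is quasi-split, and let $\K$ be any parahoric subgroup.

(1) A morphism $\fQ\to\fG_G$ is admissible if and only if it is conjugate to $i\circ\psi_{T,\mu_h}$ for a special Shimura sub-datum $i:(T,h)\hookrightarrow(G,X)$. Under the Serre condition the same holds with the pseudo-motivic gerb $\fP$ in place of $\fQ$.

(2) Suppose that $G^{\der}$ is simply connected. Let $\gamma_0\in G(\Q)$ be elliptic over $\R$, and let $r\mid n$. An admissible pair $(\phi,\epsilon)$ of level $n$ with $\epsilon$ stably conjugate to $\gamma_0$ exists if and only if some stable conjugate of $\gamma_0$ in $G(\Q)$ satisfies the condition $(\ast_n)$ of Definition \ref{defn:star}. In that case there is a $\K$-effective admissible pair with $\epsilon$ stably conjugate to $\gamma_0^t$ for some $t\geq1$.

(3) Suppose that $G^{\der}$ is simply connected. Every Kottwitz triple $(\gamma_0;(\gamma_l)_{l\neq p},\delta)$ with trivial Kottwitz invariant and $X(\{\mu_X\},\delta)_{\K}\neq\emptyset$ comes from an admissible pair. If $I_0$ is the centralizer of $\gamma_0$, the number of equivalence classes of such pairs is the cardinality of
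\[\ker\Big[H^1(\Q,I_0)\to H^1(\Q,G^{\ab})\times\prod_vH^1(\Q_v,I_0)\Big].\]
\end{mainthm}

This is the main theorem of Lee \cite{Lee16}, with two changes. First, several hypotheses are gone: that $p>2$, that $G$ is classical and tamely ramified, that $\K$ is special, the Serre condition, and the compactness of $\gamma_0$ away from $p$. (The last was already removed in \cite{Lee18}.) Secondly, \emph{the equivalence in (2) is false with the condition printed in \cite{Lee16}}. That paper asserts that the Galois action on a certain group $\pi_1(H)$ is trivial, which need not be so. When the action is trivial, the printed condition is the same as ours. In the appendix we check this, give counterexamples to both implications in general, and prove that the last assertion of (2) also holds under the printed condition.

The hyperspecial case goes back to \cite[\S5]{LR87} and was developed further by Kisin \cite[\S3.5]{Kis17} and Kisin--Shin--Zhu \cite{KSZ}. Shen and Wu \cite{SW} prove speciality for basic morphisms and arbitrary $G$. In \cite{LR87} and \cite{Lee16} one first conjugates $\phi$ so that its kernel becomes rational. One then transfers a maximal torus of $G$ to $I_\phi$, and moves it twice more inside $G$. At parahoric level, \cite{Lee16} also uses He's theorem on affine Deligne--Lusztig varieties, explicit Weil group cocycles, and a case-by-case construction of elliptic tori.

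We need none of these steps. For (1), take \emph{any} maximal torus $T$ of $I_\phi$, without trying to embed it in $G$. There is a cocharacter $\mu$ of $T$ for which $\phi$ and $\psi_{T,\mu}$ agree on the kernel of $\fQ$. Then $\psi_{T,\mu}^{-1}\phi$ is a Galois cocycle in $G$. It is trivial over $\R$ because the Weyl group of a compact group is represented by real points. Hence it is trivial over $\Q$, and one trivialization yields both the embedding of $T$ and the special point. The pairs required in (2) and (3) are obtained by twisting $\psi_{T,\mu}$ by a cocycle in a torus. For (3) this cocycle is supplied by Tate--Nakayama duality.

The proof of (1) is suggested by Kisin's construction of CM lifts from maximal tori in the automorphism group of an isogeny class \cite[\S2.2]{Kis17}. At hyperspecial level, the fact that every maximal torus of $I_\phi$ can be used is in \cite{KSZ}. Our use of the Hasse principle and the final count follow \cite[Lemma 5.13, Satz 5.25]{LR87}. Passing to a torus that is elliptic at finitely many places is a familiar device \cite{Kot86}, \cite{Bor98}.

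The local statement we need, Proposition \ref{prop:local}, is also known. It combines a case of \cite[Theorem A]{He16} with a result of Kisin--Madapusi Pera--Shin \cite[\S1.1]{KMS22}, whose precursors are \cite[Lemma 5.11]{LR87} and its generalization in \cite{Lee16}. Since it contains the whole difficulty at $p$, we prove it directly. What we quote is standard material on buildings, isocrystals, Galois cohomology, and the construction of $\fQ$.

Our signs are those of \cite{LR87} and \cite{Lee16}; for those of \cite{Kot90} and \cite{Kis17}, replace $\mu$ by $-\mu$.

Section \ref{sec:local} contains the local theory, and Section \ref{sec:gerbs} the global definitions and quoted facts. Part (1) is proved in Section \ref{sec:special}, and parts (2) and (3) in Section \ref{sec:pairs}.

\medskip
\textbf{Notations}

We fix embeddings $\Qb\hookrightarrow\Qb_v$, and write $\Gamma=\Gal(\Qb/\Q)$, $\Gamma(v)=\Gal(\Qb_v/\Q_v)$ and $\Gamma(\infty)=\{1,\iota\}$. The letter $l$ denotes a prime other than $p$. The field $L$ is the completed maximal unramified extension of $\Qp$, with Frobenius $\sigma$, and $L_n$ is the fixed field of $\sigma^n$. The inertia group is $\Gamma_L$, and $\Gamma_n=\Gal(\Qb_p/L_n)$. Subscripts denote coinvariants. For a cocharacter $\mu$ of a $\Qp$-torus, $\underline\mu$ is its class in the $\Gamma_L$-coinvariants and $\bar\mu$ is the average of its $\Gamma(p)$-orbit. We write $G^{\uc}$ for the simply connected cover of $G^{\der}$, and $T^{\uc}$ for the preimage in it of a maximal torus $T$. Thus $\pi_1(G)=X_*(T)/X_*(T^{\uc})$.

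\section{Parahoric subgroups and maximal tori of $J_b$}\label{sec:local}

In this section $G$ is a connected reductive group over $\Qp$.

\subsection{Kottwitz maps and Newton cocharacters.}\label{ss:iso}
We use the following facts from \cite{Kot85}, \cite{Kot97}. There is a functorial surjective homomorphism $w_G:G(L)\to\pi_1(G)_{\Gamma_L}$. It induces a map $\kappa_G:B(G)\to\pi_1(G)_{\Gamma(p)}$ on $\sigma$-conjugacy classes. The slopes of $b\sigma$ on representations define the Newton cocharacter $\nu_b$, a rational cocharacter of $G_L$ fixed by $\Int(b)\circ\sigma$.

The class $[b]$ is determined by $\kappa_G(b)$ and the conjugacy class of $\nu_b$, and these have the same image in $\pi_1(G)_{\Gamma(p)}\otimes\Q$. A \emph{basic} class, one with $\nu_b$ central, is determined by $\kappa_G(b)$. In a torus, $\kappa(b)=\mu$ implies $\nu_b=\bar\mu$. Every class contains a $b$ such that, for some $s\geq1$ and some uniformizer $\pi$ of $\Qp$, $s\nu_b$ is a cocharacter defined over $L_s$ and
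\begin{equation}\label{eq:decent}
(b\sigma)^s=(s\nu_b)(\pi)\,\sigma^s .
\end{equation}
The group $J_b$ is the $\Qp$-form of the centralizer of $\nu_b$ in $G_L$ whose Frobenius is $\Int(b)\circ\sigma$. A maximal torus of $J_b$ thus becomes over $L$ a maximal torus of $G_L$.

If $\gamma$ is a $\Qp$-point of a torus, then $\langle\chi,\nu_\gamma\rangle=\mathrm{val}\,\chi(\gamma)$ for all characters $\chi$. For semisimple $\gamma\in G(\Qp)$, the cocharacter $\nu_\gamma$ is central in the centralizer of $\gamma$.

\begin{lem}\label{lem:level}
Let $\gamma\in G(\Qp)$ be semisimple, let $b\in G(L)$ commute with $\gamma$, and let $\mu\in\pi_1(G)$ lift $\kappa_G(b)$. Then $\gamma^{-1}(b\sigma)^n$ is $G(L)$-conjugate to $\sigma^n$ if and only if
\[\nu_\gamma=n\nu_b\qquad\text{and}\qquad w_G(\gamma)=\sum_{i=0}^{n-1}\sigma^i\underline\mu\quad\text{in }\pi_1(G)_{\Gamma_n}.\]
\end{lem}

\begin{proof}
Write $\gamma^{-1}(b\sigma)^n=u\sigma^n$. We ask whether $u$ is trivial in $B(G_{L_n})$. The slopes of commuting operators add, so the Newton cocharacter of $u$ over $L_n$ is $n\nu_b-\nu_\gamma$. The image of $u$ under $\kappa$ is $\sum_i\sigma^iw_G(b)-w_G(\gamma)$. Finally $w_G(b)\equiv\underline\mu$ modulo $\sigma-1$, so the two sums agree modulo $\sigma^n-1$.
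\end{proof}

\subsection{The admissible set.}
For the rest of the section, $G$ is quasi-split and $\{\mu\}$ is a conjugacy class of minuscule cocharacters. Our references for buildings are \cite{BT72}, \cite{Tits79}, \cite{HR08}.

Let $\Kt\subset G(L)$ be the parahoric subgroup attached to $\K$, and $x$ a $\sigma$-fixed point of its facet in the extended building $\mathcal B(G,L)$. Choose a maximal $\Qp$-split torus whose apartment contains $x$. Its centralizer $T_0$ is a maximal torus, contained in a Borel subgroup $T_0U$ over $\Qp$. Let $W$ be the absolute Weyl group, $\Delta$ the set of absolute simple roots, and $\mu_0\in X_*(T_0)$ the dominant member of $\{\mu\}$. The apartment $\cA\subset\mathcal B(G,L)$ of $T_0$ contains a $\sigma$-stable alcove $\ba$ with $x$ in its closure: take the alcove of a generic $\sigma$-fixed point near $x$.

The Iwahori--Weyl group $\tilde W$ is an extension of $W_0=W^{\Gamma_L}$ by $X_*(T_0)_{\Gamma_L}$. We identify the vector space of $\cA$ with $X_*(T_0)_{\Gamma_L}\otimes\R$ so that the element $t^\lambda$ of $\tilde W$ translates by $\lambda$. The reflections in the walls of $\cA$ generate the affine Weyl group of a reduced root system $\Sigma$, whose simple coroots are the $\underline{a^\vee}$ with $a\in\Delta$ \cite[\S5]{Hai18}. The Bruhat order is generated by the relations $sw<w$, where $s$ is the reflection in a wall separating $\ba$ from $w\ba$. Put
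\begin{gather*}
\Adm=\{w\in\tilde W\mid w\leq t^\lambda\text{ for some }\lambda\in W_0\,\underline{\mu_0}\},\\
X(\{\mu\},b)_{\K}=\{g\in G(L)/\Kt\mid g^{-1}b\sigma(g)\in\Kt\,\Adm\,\Kt\}.
\end{gather*}
The first part of the next lemma is due to Kottwitz and Rapoport \cite{KR00}. The second is a case of a theorem of Haines \cite[Theorem C]{Hai18}.

\begin{lem}\label{lem:adm}
(1) If $w\in\Adm$, then $wx-x$ lies in the convex hull $C$ of $W_0\,\underline{\mu_0}$.

(2) For every $\mu\in W\mu_0$ we have $t^{\underline\mu}\in\Adm$.
\end{lem}

\begin{proof}
(1) This is clear for $w=t^\lambda$ with $\lambda\in W_0\underline{\mu_0}$. Let $s$ be the reflection in a wall $f=0$ separating $\ba$ from $w\ba$, where $f$ has linear part $\alpha\in\Sigma$ and $f(x)\leq0\leq f(wx)$. Put $v=wx-x$. Then $swx-x=v-f(wx)\alpha^\vee$ and $0\leq f(wx)\leq\langle\alpha,v\rangle$. So $swx-x$ lies between $v$ and $s_\alpha v$, and the assertion passes from $w$ to $sw$.

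(2) First, $t^\lambda<t^{\lambda+\alpha^\vee}$ whenever $\alpha\in\Sigma$ and $k=\langle\alpha,\lambda\rangle\geq0$. Indeed, let $f$ be the affine root with linear part $\alpha$ such that $0<f<1$ on $\ba$. Starting from $t^{\lambda+\alpha^\vee}$, reflect in $f=k+2$ and then in $f=k+1$. Both steps go down, and they end at $t^\lambda$.

Let $\Omega$ be the image of $W\mu_0$ in $X_*(T_0)_{\Gamma_L}$, a finite $W_0$-stable set. Given $\lambda=\underline\mu\in\Omega$ outside $W_0\underline{\mu_0}$, it suffices to find $\alpha\in\Sigma$ with $\langle\alpha,\lambda\rangle\geq0$ and $\lambda+\alpha^\vee\in\Omega$. Applying $W_0$, we may assume that $\lambda$ is dominant for $\Sigma$. As $\mu\neq\mu_0$ is minuscule, some $a\in\Delta$ has $\langle a,\mu\rangle=-1$. Then $\mu+a^\vee=s_a\mu\in W\mu_0$, and we take $\alpha^\vee=\underline{a^\vee}$.
\end{proof}

\subsection{A criterion for non-emptiness.}\label{ss:levi}
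Write $\nu\preceq\nu'$ if $\nu'-\nu$ is a non-negative rational combination of simple coroots. By definition, $[b]\in B(G,\{\mu\})$ if $\kappa_G(b)$ is the image $\mu^\natural$ of $\mu_0$ and the dominant conjugate of $\nu_b$ is $\preceq\bar\mu_0$.

Let $M\supset T_0$ be a standard Levi subgroup over $\Qp$, and $\Gamma'$ an open subgroup of $\Gamma(p)$. The kernel of $\pi_1(M)_{\Gamma'}\to\pi_1(G)_{\Gamma'}$ is generated by the classes $e_O$ of the simple coroots, one for each $\Gamma'$-orbit $O$ in $\Delta\setminus\Delta_M$. It is \emph{free} on these classes, because their averages in $\pi_1(M)\otimes\Q$ are linearly independent.

The following lemma is a form of the result of \cite[\S1.1]{KMS22}. We prove it by descending through the orbit $W\mu_0$; for related uses of such descents see \cite{GS11}.

\begin{lem}\label{lem:descent}
Let $b\in M(L)$, and suppose that $\nu_b$ is central in $M$ and dominant for $G$. If $[b]\in B(G,\{\mu\})$, then $\kappa_M(b)$ is the image of some $\mu\in W\mu_0$.
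\end{lem}

\begin{proof}
For $\mu\in W\mu_0$ write $\mu-\kappa_M(b)=\sum_Oc_O(\mu)e_O$ in $\pi_1(M)_{\Gamma(p)}$, with $c_O(\mu)\in\Z$. Then $\bar\mu-\nu_b$ is a combination of simple coroots in which $a^\vee$, for $a\in O$, has coefficient $c_O(\mu)/|O|$. In particular all $c_O(\mu_0)\geq0$. Among the $\mu$ with all $c_O(\mu)\geq0$, choose one that is minimal for $\preceq$. Let $\Delta'$ be the union of $\Delta_M$ and the orbits with $c_O(\mu)>0$.

Suppose that $\langle a,\mu\rangle>0$ for some $a\in\Delta'$. Then $s_a\mu=\mu-a^\vee$ still has all $c_O\geq0$, which contradicts minimality. Since $\Delta'$ is Galois stable and $\nu_b$ is dominant, it follows that $\langle a,\bar\mu-\nu_b\rangle\leq0$ for all $a\in\Delta'$. But $\bar\mu-\nu_b$ lies in the span of the coroots of $\Delta'$, and the inverse of a Cartan matrix has non-negative entries. So all its coefficients are $\leq0$, and every $c_O(\mu)$ vanishes.
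\end{proof}

\begin{prop}\label{prop:local}
For $b\in G(L)$ the following are equivalent.
\begin{itemize}
\item[(a)] $X(\{\mu\},b)_{\K}\neq\emptyset$.
\item[(b)] $[b]\in B(G,\{\mu\})$.
\item[(c)] $\kappa_G(b)=\mu^\natural$, and every maximal $\Qp$-torus $T$ of $J_b$ has a cocharacter $\mu\in\{\mu\}$ with $\bar\mu=\nu_b$.
\item[(d)] The same as (c), for some maximal $\Qp$-torus of $J_b$.
\end{itemize}
In (c) and (d) the average is taken for the $\Qp$-structure of $T$.
\end{prop}

\begin{proof}
All four conditions depend only on $[b]$, and (c) implies (d).

(a)$\Rightarrow$(b). All elements of $\Adm$ have the same image under $w_G$, so $\kappa_G(b)=\mu^\natural$. We may assume \eqref{eq:decent} and, after conjugating by $G(L_s)$, that $\nu_b$ is a dominant rational cocharacter of $T_0$. The element $\bar\mu_0-\nu_b$ is Galois invariant and lies in the span of the coroots. It is therefore enough to prove $\omega(\nu_b)\leq\omega(\mu_0)$ for every dominant $\Gamma(p)$-invariant linear form $\omega$ on $X_*(T_0)_\R$.

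Let $\varrho:\mathcal B(G,L)\to\cA$ be the $U(L)$-invariant retraction. It commutes with $T_0(L)$ and with $\sigma$, so the function $f(y)=\omega(\varrho(y)-x)$ is $\sigma$-invariant. Let $g\in G(L)$ and $w\in\Adm$. By the Iwasawa decomposition, $\varrho\circ g$ agrees on each closed alcove of $\cA$ with an element of $\tilde W$. Cutting the segment $[x,wx]$ along the walls, we see that $\varrho(gwx)-\varrho(gx)$ is a convex combination of $W_0$-conjugates of $wx-x$. It lies in $C$ by Lemma \ref{lem:adm}(1). Hence
\[f(gwx)-f(gx)\leq\omega(\mu_0),\]
and by $\sigma$-invariance this holds for all $g\in G(L)\rtimes\langle\sigma\rangle$.

By (a) there are $g\in G(L)$ and $w\in\Adm$ such that $y=gx$ satisfies $b\sigma y=gwx$. Apply the inequality to $(b\sigma)^ig$ for $0\leq i<s$ and add. By \eqref{eq:decent} we obtain
\[s\,\omega(\nu_b)=f((b\sigma)^sy)-f(y)\leq s\,\omega(\mu_0).\]

(b)$\Rightarrow$(c). Let $A_T$ be the maximal split subtorus of $T$, so that $\nu_b\in X_*(A_T)_\Q$. Choose $\lambda\in X_*(A_T)$ on a generic ray passing close to $\nu_b$. Then no non-zero weight of $A_T$ on $\mathrm{Lie}\,G_L$ vanishes on $\lambda$, and the weights that are negative on $\nu_b$ are negative on $\lambda$. After replacing $(b,T)$ by $(gb\sigma(g)^{-1},gTg^{-1})$ for some $g\in G(L)$, we may assume that $\lambda$ is a dominant cocharacter of $T_0$.

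Now $\Int(b)\sigma(\lambda)=\lambda$ and $\sigma(\lambda)$ is dominant, so $\sigma(\lambda)=\lambda$. Thus the centralizer $M$ of $\lambda$ is a standard Levi subgroup over $\Qp$, and $b\in M(L)$. By the choice of $\lambda$, the torus $A_T$ is central in $M_L\supset T_L$, and $\nu_b$ is dominant. Lemma \ref{lem:descent} gives $\mu'\in W\mu_0$ lifting $\kappa_M(b)$. Let $\mu\in X_*(T)$ be conjugate to $\mu'$ in $M$.

The map $X_*(T)\to\pi_1(M)$ is Galois equivariant, since $\Int(b)$ acts trivially on $\pi_1(M)$. So $\bar\mu$ and $\nu_b$ have the same image in $\pi_1(M)_{\Gamma(p)}\otimes\Q$. Both lie in $X_*(A_T)_\Q$, which injects into that space because $A_T$ is split and central. Hence $\bar\mu=\nu_b$.

(b)$\Rightarrow$(a). Take any $T$, and let $b\in M(L)$ and $\mu'$ be as just constructed. Call a wall of $\cA$ an $M$-wall if its direction is the kernel of a root of $M$. The reflections in $M$-walls are represented in $M^{\uc}(L)$. Start from $w=t^{\underline{\mu'}}$, and reflect in an $M$-wall separating $\ba$ from $w\ba$ as long as there is one. We arrive at some $\tau\leq t^{\underline{\mu'}}$, and $\tau\in\Adm$ by Lemma \ref{lem:adm}(2). A representative $\dot\tau$ lies in $M(L)$ and has $\kappa_M(\dot\tau)=\kappa_M(b)$.

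For sufficiently divisible $s$, the element $(\tau\sigma)^s$ acts on $\cA$ as translation by $s\nu_{\dot\tau}$. It preserves the chamber of $\ba$ with respect to the $M$-walls, so $\nu_{\dot\tau}$ is central in $M$. Thus $\dot\tau$ and $b$ are basic in $M$ with the same image under $\kappa_M$, and are $\sigma$-conjugate. Finally $1\in X(\{\mu\},\dot\tau)_{\K}$.

(d)$\Rightarrow$(b). Over $\overline L$, conjugate $T$ to $T_0$ in such a way that $\nu_b$ becomes dominant. The two Galois actions on cocharacters then differ by elements of $W$. So for $\rho\in\Gamma(p)$ the conjugate $\rho\mu$, formed in $T$, lies in $W\rho\mu_0$ and is $\preceq\rho\mu_0$. Averaging gives $\nu_b\preceq\bar\mu_0$.
\end{proof}

\section{Galois gerbs, admissible pairs and the Kottwitz invariant}\label{sec:gerbs}

From now on $(G,X)$ is a Shimura datum with $G_{\Qp}$ quasi-split. The conjugacy class $\{\mu_X\}$ of the Hodge cocharacters $\mu_h$, $h\in X$, is minuscule.

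\subsection{Galois cohomology.}
We use the following classical results.
\begin{itemize}
\item[(C1)] If $H$ is semisimple and simply connected, then $H^1(\Q_l,H)=1$ and $H^1(\Q,H)\to H^1(\R,H)$ is bijective \cite[Ch.~6]{PR94}.
\item[(C2)] If $S$ is a $\Q$-torus, then $S(\Q)$ is dense in $S(\R)$ and $H^1(\Q,S)\to H^1(\R,S)$ is onto \cite[Ch.~6, 7]{PR94}.
\item[(C3)] (Tate--Nakayama; see \cite[\S\S1, 2]{Kot86}.) There are functorial isomorphisms $\inv_v$ from $H^1(\Q_v,S)$ onto the torsion subgroup of $X_*(S)_{\Gamma(v)}$. A family of local classes, almost all trivial, comes from $H^1(\Q,S)$ if its invariants have sum zero in $X_*(S)_\Gamma$. The map $\inv_p$ is the restriction of $\kappa_S$ to $H^1(\Qp,S)\subset B(S)$. If $\iota\lambda=-\lambda$, the cocycle $\iota\mapsto\lambda(-1)$ has invariant $\lambda$.
\item[(C4)] For connected reductive $H$, $\inv_l$ extends to a functorial bijection from $H^1(\Q_l,H)$ onto the torsion subgroup of $\pi_1(H)_{\Gamma(l)}$. The set $\ker^1(\Q,H)$ of locally trivial classes is in bijection with the dual of $\ker^1(\Q,Z(\widehat H))$, functorially for surjective homomorphisms \cite[\S4]{Kot84}, \cite[\S1]{Kot86}, \cite{Bor98}.
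\item[(C5)] A connected reductive group over a non-archimedean local field has an elliptic maximal torus. Given maximal tori of $H_{\Q_v}$ for finitely many $v$, some maximal $\Q$-torus of $H$ is $H(\Q_v)$-conjugate to each of them \cite[Thm.~6.21, \S7.1]{PR94}.
\end{itemize}
The elliptic maximal tori of $G_\R$ are conjugate under $G(\R)$. They are exactly the maximal tori through which some $h\in X$ factors.

\subsection{The quasi-motivic gerb and the morphisms $\psi_{T,\mu}$.}
The gerb $\fQ$ is an extension of $\Gamma$ by $Q(\Qb)$, where $Q$ is a pro-torus over $\Q$. It comes with morphisms $\zeta_v$ from local gerbs $\fG_v$. Here $\fG_l=\Gamma(l)$, and $\fG_p$ is the Dieudonn\'e gerb, whose kernel has character group $\Q$. The gerb $\fG_\infty$ is generated by $\C^\times$ and an element $j$ with $j^2=-1$ and $jzj^{-1}=\bar z$.

For a $\Q$-group $H$ put $\fG_H=H(\Qb)\rtimes\Gamma$, and similarly over $\Q_v$. A morphism $\phi:\fQ\to\fG_H$ is a continuous homomorphism over $\Gamma$ whose restriction $\phi^\Delta$ to $Q$ is algebraic. Its \emph{local components} are $\phi_v=\phi(v)\circ\zeta_v$. The group $I_\phi=\Aut(\phi)$ is the $\Q$-form of the centralizer of $\phi^\Delta$ on which $\rho\in\Gamma$ acts as conjugation by $\phi(q)$, for any $q\in\fQ$ above $\rho$. If $H$ is connected reductive, then so is $I_\phi$, and the ranks are equal.

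The morphisms that agree with $\phi$ on $Q$ are the twists $a\phi:q\mapsto a_\rho\phi(q)$ with $a\in Z^1(\Q,I_\phi)$. Two twists are conjugate if and only if the cocycles are cohomologous. The same holds locally.

We need only three facts from the construction; see \cite[\S\S2, 3, 5]{LR87}, \cite[App.~B]{Rei97}, \cite[\S3.1]{Kis17}, \cite[\S2]{KSZ}.
\begin{itemize}
\item[(G1)] The pro-torus $Q$ is generated by the $\Gamma$-conjugates of the images of $\zeta_p^\Delta$ and $\zeta_\infty^\Delta$.
\item[(G2)] Let $H$ be connected reductive over $\Qp$. Each $\theta:\fG_p\to\fG_H$ has an unramified conjugate, unique up to $H(\Qp^{\mathrm{ur}})$. An unramified $\theta$ sends a fixed lift of Frobenius to an element $b\sigma$ with $b\in H(\Qp^{\mathrm{ur}})$, and then $\theta^\Delta=-\nu_b$ and $\Aut(\theta)=J_b$. The class $\cls(\theta)=[b]\in B(H)$ determines $\theta$ up to conjugacy.
\item[(G3)] To each $\Q$-torus $T$ and $\mu\in X_*(T)$ is attached a morphism $\psi=\psi_{T,\mu}:\fQ\to\fG_T$, functorially in $(T,\mu)$. Up to conjugacy in $T$, $\psi_l$ is the section $\rho\mapsto1\rtimes\rho$, and $\psi_\infty$ is
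\[\xi_\mu:\quad z\mapsto(\mu+\iota\mu)(z),\qquad j\mapsto\mu(-1)\rtimes\iota .\]
At $p$ we have $\kappa_T(\cls(\psi_p))=\mu$, and hence $\psi_p^\Delta=-\bar\mu$.
\end{itemize}
For $T\subset G$ we also regard $\psi_{T,\mu}$ as a morphism to $\fG_G$.

The gerb $\fP$ is a quotient of $\fQ$, and a morphism from $\fP$ is admissible if its pull-back to $\fQ$ is. The \emph{Serre condition} says that $Z(G)$ splits over a CM field and the weight is rational. In that case $\psi_{T,\mu_h}$ factors through $\fP$ for every special sub-datum \cite[B2.11]{Rei97}. So the assertion about $\fP$ in Theorem \ref{thm:main} follows from the one about $\fQ$.

\subsection{Admissible morphisms.}
Fix $h_0\in X$ and a maximal torus $T_\infty\subset G_\R$ through which it factors. Put $\xi_\infty=\xi_{\mu_{h_0}}$. Up to conjugacy in $G$ this is independent of the choices.

\begin{defn}
A morphism $\phi:\fQ\to\fG_G$ is \emph{admissible} if the following hold.
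\begin{itemize}
\item[(A1)] For some (equivalently, any) maximal $\Q$-torus $T_1\subset G$ and $\mu_1\in X_*(T_1)\cap\{\mu_X\}$, $\phi$ is conjugate to $q\mapsto a_q\psi_{T_1,\mu_1}(q)$, where $a:\fQ\to G^{\uc}(\Qb)$ is a cocycle for the action through $\psi_{T_1,\mu_1}$. (Cocycles are continuous, and algebraic on $Q$.)
\item[(A2)] Each $\phi_l$ is conjugate to $\rho\mapsto1\rtimes\rho$, and $\phi_\infty$ is conjugate to $\xi_\infty$.
\item[(A3)] $X(\{\mu_X\},b)_{\K}\neq\emptyset$ for $b\in\cls(\phi_p)$.
\end{itemize}
\end{defn}

Condition (A1) is Kisin's condition \cite[\S3.3]{Kis17}, adopted in \cite{Lee16}, with the isomorphism of monoidal functors written out. If $G^{\der}$ is simply connected, it says that $\phi$ and $\psi_{T_1,\mu_1}$ become conjugate in $\fG_{G^{\ab}}$.

\begin{lem}\label{lem:real}
Let $\theta$ be conjugate to $\xi_\infty$.

(1) For every maximal $\R$-torus $T\subset\Aut(\theta)$ and every $\mu\in X_*(T)\cap\{\mu_X\}$, some $u\in G(\C)$ carries $(\theta,T,\mu)$ to $(\xi_\infty,T_\infty,\mu_{h_0})$. The map $\Int(u):T\to T_\infty$ is defined over $\R$.

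(2) Elements of $\Aut(\theta)(\R)$ that are conjugate in $G(\C)$ are conjugate in $\Aut(\theta)(\R)$.
\end{lem}

\begin{proof}
We may take $\theta=\xi_\infty$. Then $G^c=\Aut(\theta)$ is the twist of $G_\R$ by $\Int\,\mu_{h_0}(-1)=\Int\,h_0(\sqrt{-1})$. It contains $T_\infty$ as an $\R$-torus, and its adjoint group is compact by the axioms of a Shimura datum. So each of its real points lies in a maximal $\R$-torus, all such tori are conjugate under $G^c(\R)$, and the whole Weyl group of $T_\infty$ is represented in $G^c(\R)$. Cocharacters or elements of $T_\infty$ that are conjugate in $G(\C)$ are conjugate under the Weyl group. Both assertions follow.
\end{proof}

\subsection{Kottwitz triples.}\label{ss:triples}
Whenever we speak of triples or pairs, $G^{\der}$ is simply connected and $r\mid n$. Then centralizers of semisimple elements are connected, and stable conjugacy is $G(\Qb)$-conjugacy.

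A \emph{Kottwitz triple of level $n$} consists of an $\R$-elliptic $\gamma_0\in G(\Q)$, an element $(\gamma_l)\in G(\A_f^p)$, and $\delta\in G(L_n)$ with $\kappa_G(\delta)=\mu^\natural$. Each $\gamma_l$, and also $N_n\delta=\delta\sigma(\delta)\cdots\sigma^{n-1}(\delta)$, must be geometrically conjugate to $\gamma_0$. (The further condition on inner forms imposed in \cite{Lee16} will not be needed.) The three entries are taken up to stable conjugacy, $G(\Q_l)$-conjugacy, and $\sigma$-conjugacy in $G(L_n)$, respectively.

Let $I_0$ be the centralizer of $\gamma_0$. If $\gamma_l=g\gamma_0g^{-1}$, the cocycle $g^{-1}\rho(g)$ defines a class $z_l\in H^1(\Q_l,I_0)$. It is trivial for almost all $l$ \cite[Prop.~7.1]{Kot86}. By Steinberg's theorem, $N_n\delta=c\gamma_0c^{-1}$ for some $c\in G(L)$. Then $b=c^{-1}\delta\sigma(c)$ lies in $I_0(L)$, and
\begin{equation}\label{eq:c}
c\,\gamma_0^{-1}(b\sigma)^n\,c^{-1}=\sigma^n .
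\end{equation}
By Lemma \ref{lem:level}, $\nu_b=\nu_{\gamma_0}/n$, so $b$ is basic in $I_0$. Given $\delta$, the element $c$ is unique up to $I_0(L)$ on the right. Given $b$, equation \eqref{eq:c} determines it up to $G(L_n)$ on the left. Hence, for fixed $\gamma_0$ and $n$, \emph{the triple determines and is determined by the classes $z_l$ and $[b]\in B(I_0)$}.

Define $\alpha_v\in\pi_1(I_0)_{\Gamma(v)}$ by
\[\alpha_l=\inv_l(z_l),\qquad\alpha_p=\kappa_{I_0}(b),\qquad\alpha_\infty=-\mu_h,\]
where $h\in X$ factors through a maximal torus of $I_{0,\R}$; the choice is immaterial \cite{Kot90}. Define $m_v\in\pi_1(G)$ by $m_l=0$, $m_p=\mu_h$, $m_\infty=-\mu_h$.\footnote{These signs are dictated by the convention $\kappa_G(\delta)=\mu^\natural$ of \cite{Lee16}. In \cite{Kot90} one has $\kappa_G(\delta)=-\mu^\natural$, and the signs of $\mu_h$ are reversed.}
The pair $(\alpha_v,m_v)$ is a character of the subgroup $Z(\widehat I_0)^{\Gamma(v)}Z(\widehat G)$ of $Z(\widehat I_0)$. The \emph{Kottwitz invariant} is the product of these characters on the intersection of the subgroups.

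A character of a diagonalizable group that is trivial on an intersection of closed subgroups is a finite product of characters, each trivial on one of the subgroups. So the invariant is trivial if and only if there are $\beta_v\in\pi_1(I_0)=X^*(Z(\widehat I_0))$, almost all zero, with
\begin{equation}\label{eq:beta}
\beta_v\mapsto\alpha_v,\qquad\beta_v\mapsto m_v,\qquad\sum_v\beta_v=0 .
\end{equation}

\subsection{Admissible pairs.}\label{ss:pairs}
Let $\phi$ be admissible and $\epsilon\in I_\phi(\Q)$. Conjugating $\phi_p$ to be unramified, we obtain $b$ and an element $\epsilon_p\in G(L)$ commuting with $b\sigma$. The pair $(\phi,\epsilon)$ is \emph{admissible of level $n$} if $\epsilon_p^{-1}(b\sigma)^n$ fixes a point of $G(L)/\Kt$. It is \emph{$\K$-effective} if the point can be taken in $X(\{\mu_X\},b)_{\K}$. Pairs are \emph{equivalent} if they are conjugate under $G(\Qb)$. (The condition away from $p$ in \cite{Lee16} is automatic, since $X^p(\phi)$ is a $G(\A_f^p)$-torsor.)

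By Lang's theorem for $\Kt$ \cite[Prop.~3]{Gre63}, the pair is admissible exactly when $c\,\epsilon_p^{-1}(b\sigma)^nc^{-1}=\sigma^n$ for some $c\in G(L)$. Its triple has $\delta=cb\sigma(c)^{-1}$, and $\gamma_l=g\epsilon g^{-1}$ for any $g$ that conjugates $\phi_l$ to $\rho\mapsto1\rtimes\rho$. The element $\gamma_0$ is an $\R$-elliptic rational conjugate of $\epsilon$.

Suppose that $\epsilon=\gamma_0$. Then $\phi$ takes values in $\fG_{I_0}$. Comparing with \S\ref{ss:triples}, we see that for admissible $\phi$ the pair $(\phi,\gamma_0)$ is admissible and gives rise to a given triple if and only if
\begin{equation}\label{eq:match}
[\phi_l]=z_l\ \text{ in }H^1(\Q_l,I_0)\text{ for all }l,\qquad\cls(\phi_p)=[b]\ \text{ in }B(I_0).
\end{equation}

\begin{defn}\label{defn:star}
Let $\gamma_0\in G(\Q)$ be semisimple. Let $A$ be the maximal $\Qp$-split torus in the center of $I_0$, and $H$ its centralizer in $G_{\Qp}$. We say that $\gamma_0$ satisfies $(\ast_n)$ if there are a maximal $\Q$-torus $T\subset I_0$, elliptic in $G$ over $\R$, and $\mu\in X_*(T)\cap\{\mu_X\}$, such that $\bar\mu$ is central in $I_0$ and
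\[w_H(\gamma_0)=\sum_{i=0}^{n-1}\sigma^i\underline\mu\quad\text{in }\pi_1(H)_{\Gamma_n}.\]
\end{defn}

\section{The admissible morphisms are the special ones}\label{sec:special}

\subsection{Admissible morphisms from tori.}
The following lemma produces all the admissible morphisms we shall need.

\begin{lem}\label{lem:twist}
Let $T\subset G$ be a maximal $\Q$-torus, let $h\in X$ factor through $T_\R$, and let $\mu\in X_*(T)\cap\{\mu_X\}$. Let $a\in Z^1(\Q,T^{\uc})$ be a cocycle whose image in $H^1(\R,T)$ has invariant $\mu-\mu_h$. Then $\phi=a\psi_{T,\mu}$ is admissible, and $\cls(\phi_p)$ is represented by $b\in T(L)$ with
\[\kappa_T(b)=\mu+\inv_p(a),\qquad\nu_b=\bar\mu,\qquad\kappa_G(b)=\mu^\natural.\]
Such a cocycle $a$ always exists.
\end{lem}

\begin{proof}
We have $\mu-\mu_h\in X_*(T^{\uc})$, and $\iota$ acts on this lattice by $-1$. So $a$ exists by (C2). For the same reason $\xi_{\mu_h}$ is the twist of $\xi_\mu$ by $\iota\mapsto(\mu-\mu_h)(-1)$, which gives (A2) at $\infty$. At $l$ it follows from (C1), and (A1) holds with $T_1=T$.

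The formula for $\kappa_T(b)$ follows from (G3) and (C3). It implies the other two, because $\inv_p(a)$ is torsion and comes from $T^{\uc}$. As $T_{\Qp}$ is a maximal torus of $J_b$, the implication (d)$\Rightarrow$(a) of Proposition \ref{prop:local} gives (A3).
\end{proof}

With $\mu=\mu_h$ and $a=1$, the lemma shows that special morphisms are admissible. (If the torus of a special sub-datum is not maximal, enlarge it; by functoriality the morphism does not change.)

\subsection{Division by $\psi_{T,\mu}$.}
The next theorem completes the proof of Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:special}
Let $\phi$ be admissible and $T$ any maximal $\Q$-torus of $I_\phi$. There are $g\in G(\Qb)$ and a special sub-datum $(T',h)$ such that $\Int(g)$ restricts to a $\Q$-isomorphism $T\to T'$ and $\Int(g)\circ\phi=\psi_{T',\mu_h}$.
\end{thm}

\begin{proof}
\emph{Step 1: the quotient.} The homomorphism $\phi^\Delta$ maps $Q$ into the center of $I_\phi$. So it is a homomorphism $Q\to T$, and it is defined over $\Q$ by the definition of $I_\phi$. The torus $T_{\Qp}$ is maximal in $\Aut(\phi_p)\cong J_b$. By (A3) and Proposition \ref{prop:local}, there is $\mu\in X_*(T)\cap\{\mu_X\}$ with $\phi_p^\Delta=-\bar\mu$. By Lemma \ref{lem:real}, some $u\in G(\C)$ carries $(\phi_\infty,T_\R,\mu)$ to $(\xi_\infty,T_\infty,\mu_{h_0})$. In particular $\phi_\infty^\Delta=\mu+\iota\mu$. Now (G1) and (G3) give $\phi^\Delta=\psi_{T,\mu}^\Delta$.

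Write $\psi_{T,\mu}(q)=t_q\rtimes\rho$ with $t_q\in T(\Qb)\subset G(\Qb)$, and put
\[c(q)=t_q^{-1}\phi(q)\ \in\fG_G .\]
The group $T$ is commutative, and $\phi(q)$ acts on it as $\rho$. Hence
\[c(q)c(q')=t_q^{-1}\rho(t_{q'})^{-1}\phi(qq')=c(qq').\]
Moreover $c$ is trivial on $Q$. So it is a continuous section $\Gamma\to\fG_G$, that is, a Galois cocycle in $G$.

\emph{Step 2: the real place.} The map $\Int(u)$ carries $\phi_\infty$ to $\xi_{\mu_{h_0}}$. By (G3) it carries $(\psi_{T,\mu})_\infty$ to a $T_\infty(\C)$-conjugate of $\xi_{\mu_{h_0}}$. So it carries their quotient $c|_{\Gamma(\infty)}$ to a coboundary in $T_\infty$. After multiplying $u$ on the left by an element of $T_\infty(\C)$, we have
\begin{equation}\label{eq:u}
u\,c(\iota)\,u^{-1}=1\rtimes\iota,\qquad\Int(u)(T,\mu)=(T_\infty,\mu_{h_0}).
\end{equation}

\emph{Step 3: $c$ lifts to $G^{\uc}$.} Choose a $z$-extension $\tilde G\to G$. This is a central extension by an induced torus with $\tilde G^{\der}=G^{\uc}$ \cite[Prop.~3.1]{MS82}; if $G^{\der}$ is simply connected, take $\tilde G=G$. Put $D=\tilde G/G^{\uc}$.

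By (A1) we may assume from the outset that $\phi(q)=a_q\psi_{T_1,\mu_1}(q)$. Lift $\mu_1$ to a cocharacter $\tilde\mu_1$ of the preimage $\tilde T_1$ of $T_1$. Then $\tilde\phi(q)=a_q\psi_{\tilde T_1,\tilde\mu_1}(q)$ is a morphism lifting $\phi$. The preimage $\tilde T$ of $T$ is a $\Q$-torus of $I_{\tilde\phi}$, and $\mu$ has a lift $\tilde\mu\in X_*(\tilde T)$ conjugate to $\tilde\mu_1$.

Dividing $\tilde\phi$ by $\psi_{\tilde T,\tilde\mu}$ as in Step 1 gives a homomorphism $\tilde c$ lifting $c$. By functoriality both morphisms project to $\psi_{D,\tilde\mu_1}$, so $\tilde c$ takes values in $\fG_{G^{\uc}}$. It maps the pro-torus $Q$ into the finite kernel of $G^{\uc}\to G$, hence trivially. Thus $\tilde c\in Z^1(\Q,G^{\uc})$.

\emph{Step 4: $c$ is a coboundary.} By Step 2 and Hilbert's Theorem 90 for the kernel of $\tilde G\to G$, the cocycle $\tilde c$ is trivial in $H^1(\R,\tilde G)$. So its class in $H^1(\R,G^{\uc})$ is the boundary $\partial d$ of some $d\in D(\R)$. Only the coset of $d$ modulo the open image of $\tilde G(\R)$ matters, so by (C2) we may take $d\in D(\Q)$. Then $[\tilde c]=\partial d$ in $H^1(\Q,G^{\uc})$ by (C1). Hence $\tilde c$ is trivial in $H^1(\Q,\tilde G)$, and there is $g\in G(\Qb)$ with $g\,c(\rho)\,g^{-1}=1\rtimes\rho$ for all $\rho$.

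Conjugation by $c(\rho)$ is the Galois action on $T$. Therefore $\Int(g):T\to G$ is defined over $\Q$; let $T'$ be its image. We have
\[g\,\phi(q)\,g^{-1}=gt_qg^{-1}\rtimes\rho=\psi_{T',\Int(g)\mu}(q).\]
By \eqref{eq:u}, the element $gu^{-1}$ commutes with $1\rtimes\iota$, so it lies in $G(\R)$. Then $h=\Int(gu^{-1})\circ h_0$ belongs to $X$, factors through $T'_\R$, and has $\mu_h=\Int(g)\mu$.
\end{proof}

\section{Existence and number of admissible pairs}\label{sec:pairs}

In this section $G^{\der}$ is simply connected.

\subsection{Criterion for stable conjugacy classes.}
We first translate $(\ast_n)$ into a statement about isocrystals.

\begin{lem}\label{lem:star}
Let $T\subset G$ be a maximal $\Q$-torus, elliptic over $\R$. Let $\gamma_0\in T(\Q)$ and $\mu\in X_*(T)\cap\{\mu_X\}$, and let $b\in T(L)$ satisfy $\nu_b=\bar\mu$ and $\kappa_G(b)=\mu^\natural$. Then $\gamma_0^{-1}(b\sigma)^n$ is $G(L)$-conjugate to $\sigma^n$ if and only if $(\ast_n)$ holds for $\gamma_0$ with this $(T,\mu)$.
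\end{lem}

\begin{proof}
Put $y=w_T(\gamma_0)-\sum_{i<n}\sigma^i\underline\mu\in X_*(T)_{\Gamma_n}$. Its $\Gamma_n$-average is $\nu_{\gamma_0}-n\bar\mu$. By Lemma \ref{lem:level}, the first condition says that $y$ is torsion and vanishes in $\pi_1(G)_{\Gamma_n}$.

Assume this. Then $\bar\mu=\nu_{\gamma_0}/n$ is central in $I_0$. The group $H$ is $G(\Qp)$-conjugate to a standard Levi subgroup, so $\pi_1(H)_{\Gamma_n}\to\pi_1(G)_{\Gamma_n}$ has torsion-free kernel (\S\ref{ss:levi}). Hence $y$ vanishes in $\pi_1(H)_{\Gamma_n}$.

Conversely, assume $(\ast_n)$. Then $y$ vanishes in $\pi_1(G)_{\Gamma_n}$. The element $\nu_{\gamma_0}-n\bar\mu$ lies in $X_*(A)_\Q$, which injects into $\pi_1(H)_{\Gamma_n}\otimes\Q$. So it is zero, and $y$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $(\phi,\epsilon)$ be admissible of level $n$, with $\epsilon$ conjugate to $\gamma_0$. Then $\epsilon$ is semisimple, so it lies in a maximal $\Q$-torus of $I_\phi$. By Theorem \ref{thm:special} we may assume that $\phi=\psi_{T,\mu_h}$ and $\epsilon\in T(\Q)\subset G(\Q)$. Lemma \ref{lem:star} shows that $\epsilon$ satisfies $(\ast_n)$.

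Conversely, let $\epsilon\in G(\Q)$ satisfy $(\ast_n)$ with $(T,\mu)$, and take $\phi=a\psi_{T,\mu}$ as in Lemma \ref{lem:twist}. Then $\epsilon\in T(\Q)\subset I_\phi(\Q)$, and $(\phi,\epsilon)$ is admissible of level $n$ by Lemma \ref{lem:star}.

Finally, some power of any admissible pair is $\K$-effective. Write $\epsilon_p^{-1}(b\sigma)^n=c^{-1}\sigma^nc$, and choose $y\in X(\{\mu_X\},b)_{\K}$. The group $G(\Qp^{\mathrm{ur}})$ is dense in $G(L)$ and $\Kt$ is open, so $cy$ is fixed by $\sigma^{nt}$ for some $t\geq1$. Then $\epsilon_p^{-t}(b\sigma)^{nt}=c^{-1}\sigma^{nt}c$ fixes $y$. Thus $(\phi,\epsilon^t)$ is $\K$-effective of level $nt$.
\end{proof}

\subsection{Criterion for Kottwitz triples.}
Fix a triple as in Theorem \ref{thm:main}(3). Let $I_0$, $z_l$ and $b$ be as in \S\ref{ss:triples}, and choose $\beta_v$ as in \eqref{eq:beta}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3): existence]
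Let $S$ be a finite set of places containing $p$, $\infty$ and all $v$ with $\beta_v\neq0$. By (C5) there is a maximal $\Q$-torus $T\subset I_0$ that is elliptic in $I_0$ at the finite places of $S$ and elliptic in $G$ over $\R$. Let $h\in X$ factor through $T_\R$.

Lift the $\beta_v$ to elements $\tilde\beta_v\in X_*(T)$ as follows. Take $\tilde\beta_l=0$ for $l\notin S$, and any lift for $l\in S$. Take $\tilde\beta_\infty\in-\mu_h+(\iota-1)X_*(T)$, which is possible since $\beta_\infty\mapsto\alpha_\infty$. Finally put $\tilde\beta_p=-\sum_{v\neq p}\tilde\beta_v$.

An element of $T(L)$ with image $\tilde\beta_p$ under $\kappa_T$ is basic in $I_0$, because $T$ is elliptic at $p$. Its image under $\kappa_{I_0}$ is $\alpha_p$, so it represents $[b]\in B(I_0)$, and we take it as $b$. Then $T_{\Qp}$ is a maximal torus of $J_b$. Since $b$ is $\sigma$-conjugate to $\delta$, Proposition \ref{prop:local} gives $\mu\in X_*(T)\cap\{\mu_X\}$ with $\bar\mu=\nu_b$. Put
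\[\lambda_l=\tilde\beta_l,\qquad\lambda_p=\tilde\beta_p-\mu,\qquad\lambda_\infty=\tilde\beta_\infty+\mu .\]
These have sum zero. They vanish in $\pi_1(G)$, so they lie in $X_*(T^{\uc})$.

The $\Gamma(v)$-average of each $\lambda_v$ is zero. At $p$ this is the choice of $\mu$. At $\infty$ it holds because $T^{\uc}_\R$ is anisotropic. At $l\in S$ it holds because $\alpha_l$ is torsion and $T$ is elliptic in $I_0$. So by (C3) there is $a\in Z^1(\Q,T^{\uc})$ with $\inv_v(a)=\lambda_v$ for all $v$.

In $X_*(T)_{\Gamma(\infty)}$ we have $\lambda_\infty=\mu-\mu_h$. By Lemma \ref{lem:twist}, the morphism $\phi_0=a\psi_{T,\mu}$ is admissible and $\kappa_T(\cls(\phi_{0,p}))=\tilde\beta_p$. Thus $\cls(\phi_{0,p})=[b]$. The class of $\phi_{0,l}$ in $H^1(\Q_l,I_0)$ has invariant $\alpha_l$, so it equals $z_l$ by (C4). By \eqref{eq:match}, $(\phi_0,\gamma_0)$ is an admissible pair giving rise to the triple.
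\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3): the number of pairs]
Every pair giving rise to the triple is equivalent to one with $\epsilon=\gamma_0$. So we must count the admissible $\phi:\fQ\to\fG_{I_0}\subset\fG_G$ satisfying \eqref{eq:match}, up to conjugacy by $I_0(\Qb)$.

For such a $\phi$ we have $\phi_p^\Delta=-\nu_{\gamma_0}/n$ and $\phi_\infty^\Delta=\xi_\infty^\Delta$. Both are central in $I_0$. If $\phi(q)=g_q\rtimes\rho$ and $v\in\{p,\infty\}$, it follows that
\[\phi^\Delta\circ\rho(\zeta_v^\Delta)=\Int(g_q)\circ\rho(\phi_v^\Delta)=\rho(\phi_v^\Delta).\]
By (G1), $\phi^\Delta$ is central in $I_0$ and equal to $\phi_0^\Delta$. Hence $\phi=a\phi_0$ with $a\in Z^1(\Q,I)$, where $I$ is the inner form of $I_0$ defined by $\phi_0$. The $I_0(\Qb)$-conjugacy classes of these twists are indexed by $H^1(\Q,I)$.

We determine which $a$ occur. The twist $a\phi_0$ satisfies (A1) if and only if $a$ is trivial in $H^1(\Q,G^{\ab})$. By (G2), it satisfies \eqref{eq:match} if and only if $a$ is trivial in $H^1(\Q_v,I)$ for all finite $v$. In that case (A3) and the finite part of (A2) hold.

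At $\infty$, (A2) holds if $a$ is trivial in $H^1(\R,I)$. Conversely, suppose that $(a\phi_0)_\infty=\Int(g)\circ\phi_{0,\infty}$ with $g\in G(\C)$. Both $\gamma_0$ and $g^{-1}\gamma_0g$ lie in $\Aut(\phi_{0,\infty})(\R)$. By Lemma \ref{lem:real}(2), we may multiply $g$ on the right by an element of this group so that $g\in I_0(\C)$. So $a$ is trivial in $H^1(\R,I)$.

The pairs are therefore counted by the kernel of $\ker^1(\Q,I)\to\ker^1(\Q,G^{\ab})$. Since $Z(\widehat I)=Z(\widehat I_0)$, compatibly with the maps from $Z(\widehat G)$, (C4) shows that replacing $I$ by $I_0$ does not change its cardinality.
\end{proof}

\appendix

\section{The condition $(\ast(\gamma_0))$}

The condition $(\ast(\gamma_0))$ of \cite[\S3.5]{Lee16} is Definition \ref{defn:star} with the displayed equation replaced by
\begin{equation}\label{eq:printed}
w_H(\gamma_0)=n\underline\mu\quad\text{in }\pi_1(H)_{\Gamma_L}/\text{torsion},\qquad\text{for some }n\geq1 .
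\end{equation}
The remark following it there asserts that $\Gamma(p)$ acts trivially on $\pi_1(H)$. This is true if $G_{\Qp}$ is split, but not in general.

\subsection{What holds with the printed condition.}
We keep the assumptions of Theorem \ref{thm:main}(2).

\begin{prop}
(1) If $\Gamma(p)$ acts trivially on $\pi_1(H)$, then $r=1$, and $(\ast(\gamma_0))$ holds with a given $n$ if and only if $(\ast_n)$ holds.

(2) Whenever $(\ast(\gamma_0))$ holds, there is a $\K$-effective admissible pair $(\phi,\gamma_0^t)$ for some $t\geq1$.
\end{prop}

\begin{proof}
(1) The action on the quotient $\pi_1(G)$ is trivial too. A minuscule class is determined by its image in $\pi_1(G)$, so $\{\mu_X\}$ is defined over $\Qp$ and $r=1$. The group $\pi_1(H)$ is torsion-free because $H^{\der}$ is simply connected. Hence the two equations are the same.

(2) By \eqref{eq:printed}, the elements $\nu_{\gamma_0}$ and $n\bar\mu$ of $X_*(A)_\Q$ agree in $\pi_1(H)_{\Gamma(p)}\otimes\Q$, so they are equal. Choose $t$ such that $r\mid nt$ and $\sigma^{nt}$ acts trivially on $X_*(T)_{\Gamma_L}$. Then
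\[y_t=w_T(\gamma_0^t)-\sum_{i<nt}\sigma^i\underline\mu\ \in X_*(T)_{\Gamma_L}\]
is torsion, and $y_{kt}=ky_t$. So we may assume that $y_t=0$. With $\phi=a\psi_{T,\mu}$ as in Lemma \ref{lem:twist}, the pair $(\phi,\gamma_0^t)$ is admissible of level $nt$ by Lemma \ref{lem:level}. A further power is $\K$-effective, as shown in the proof of Theorem \ref{thm:main}(2).
\end{proof}

\subsection{Two counterexamples.}
Let $p>2$ and let $E$ be an imaginary quadratic field. In both examples $G=T=H$ is a torus, and all the hypotheses of the theorem in \cite{Lee16} hold.

\emph{The printed condition is not necessary.} Let $p$ be inert in $E$. Take $G=\mathrm{Res}_{E/\Q}\Gm$, $\mu=(1,0)$ and $\gamma_0=p$. Then $r=2$ and $w_G(\gamma_0)=(1,1)=\mu+\sigma\mu$, so $(\psi_{G,\mu},\gamma_0)$ is admissible of level $2$. But $(1,1)$ is not a multiple of $\mu$.

\emph{The printed condition is not sufficient.} Let $p$ ramify in $E$, and let $E^1$ be the norm one torus. Take $G=\Gm\times E^1$, $\mu=(1,1)$ and $\gamma_0=(p,1)$. Then $\pi_1(G)_{\Gamma_L}=\Z\oplus\Z/2$ with trivial action of $\sigma$, and $w_G(\gamma_0)=(1,0)$. So \eqref{eq:printed} holds with $n=1$. By Lemma \ref{lem:level}, an admissible pair $(\phi,\gamma_0)$ of level $n$ would give $(1,0)=(n,\,n\bmod2)$, which is impossible.

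\begin{thebibliography}{KMS22}

\bibitem[Bor98]{Bor98} M. Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. 132 (1998), no. 626.

\bibitem[BT72]{BT72} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[GS11]{GS11} Q. Gashi, T. Schedler, \emph{On dominance and minuscule Weyl group elements}, J. Algebraic Combin. 33 (2011).

\bibitem[Gre63]{Gre63} M. Greenberg, \emph{Schemata over local rings II}, Ann. of Math. 78 (1963).

\bibitem[Hai18]{Hai18} T. Haines, \emph{Dualities for root systems with automorphisms and applications to non-split groups}, Represent. Theory 22 (2018); arXiv:1604.01468.

\bibitem[HR08]{HR08} T. Haines, M. Rapoport, \emph{On parahoric subgroups}, Adv. Math. 219 (2008).

\bibitem[He16]{He16} X. He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016); arXiv:1408.5838.

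\bibitem[Kis17]{Kis17} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).

\bibitem[KMS22]{KMS22} M. Kisin, K. Madapusi Pera, S. W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. 171 (2022), 1559--1614.

\bibitem[KSZ]{KSZ} M. Kisin, S. W. Shin, Y. Zhu, \emph{The stable trace formula for Shimura varieties of abelian type}, arXiv:2110.05381.

\bibitem[Kot84]{Kot84} R. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. 51 (1984).

\bibitem[Kot85]{Kot85} R. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985).

\bibitem[Kot86]{Kot86} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem[Kot90]{Kot90} R. Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

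\bibitem[Kot97]{Kot97} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997).

\bibitem[KR00]{KR00} R. Kottwitz, M. Rapoport, \emph{Minuscule alcoves for $\mathrm{GL}_n$ and $\mathrm{GSp}_{2n}$}, Manuscripta Math. 102 (2000).

\bibitem[LR87]{LR87} R. Langlands, M. Rapoport, \emph{Shimuravariet\"aten und Gerben}, J. reine angew. Math. 378 (1987); English version arXiv:2504.18119.

\bibitem[Lee16]{Lee16} D. U. Lee, \emph{Admissible morphisms for Shimura varieties with parahoric level}, arXiv:1603.04831.

\bibitem[Lee18]{Lee18} D. U. Lee, \emph{Galois gerbs and Lefschetz number formula for Shimura varieties of Hodge type}, arXiv:1801.03057.

\bibitem[MS82]{MS82} J. S. Milne, K.-y. Shih, \emph{Conjugates of Shimura varieties}, in: Lecture Notes in Math. 900, Springer, 1982.

\bibitem[PR94]{PR94} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

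\bibitem[Rap05]{Rap05} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005).

\bibitem[Rei97]{Rei97} H. Reimann, \emph{The semi-simple zeta function of quaternionic Shimura varieties}, Lecture Notes in Math. 1657, Springer, 1997.

\bibitem[SW]{SW} X. Shen, P. Wu, \emph{On $p$-adic uniformization of Shimura varieties}, arXiv:2611.40550.

\bibitem[Tits79]{Tits79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1, 1979.

\end{thebibliography}

\end{document}
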